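# A short proof of the PBW property and Koszul duality for pro-$p$ groups of elementary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mináč, Pasini, Quadrelli and Tân proved that the mod-$p$ cohomology of a pro-$p$ group of elementary type is a PBW algebra. Under an extra hypothesis for $p=2$, they also identified its quadratic dual with the graded group algebra. We give short proofs of both theorems, for all $p$ and without the extra hypothesis. The PBW basis is obtained without classifying Demushkin groups, presenting the cohomology ring, or checking confluence. The duality follows from one long exact sequence and a dimension count.

## 1. Introduction

Let $k=\mathbb F_p$. For a pro-$p$ group $G$, write $H(G)=\bigoplus_nH^n(G,k)$. The group $G$ is *Demushkin* if $H^1$ is finite, $\dim H^2=1$, and the product $H^1\times H^1\to H^2$ is nondegenerate.

The groups of *elementary type* [MPQT, §4] are built from $1$, $\mathbb Z_p$ and the Demushkin groups by two operations. One is the free pro-$p$ product. The other is $G_0\mapsto\mathbb Z_p^m\rtimes G_0$, where $G_0$ acts by scalars through a prescribed character, its *orientation*.

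We will not need orientations. Let $\mathcal C$ be the smallest class of pro-$p$ groups that contains $1$ and all Demushkin groups, and is closed under free pro-$p$ products and under $G_0\mapsto\mathbb Z_p\rtimes G_0$ for any continuous action. For a scalar action,
$$\mathbb Z_p^m\rtimes G_0=\mathbb Z_p\rtimes(\mathbb Z_p^{m-1}\rtimes G_0),$$
so $\mathcal C$ contains every group of elementary type. All groups in $\mathcal C$ are finitely generated.

Let $I$ be the augmentation ideal of $k[[G]]$, and put $\operatorname{gr}k[[G]]=\bigoplus_n I^n/I^{n+1}$, using closed powers. By the Jennings–Quillen theorem [Qu], this is the restricted enveloping algebra $\mathcal U(L(G))$ of the Zassenhaus Lie algebra of $G$. The dual of a quadratic algebra $A=T(V)/(R)$ is $A^!=T(V^*)/(R^\perp)$.

**Theorem.** *Let $p$ be any prime and let $G\in\mathcal C$.*

* **(A)** *$H(G)$ is a quadratic PBW algebra, and it is Koszul.*
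* **(B)** *$H(G)^!\cong\operatorname{gr}k[[G]]$, and this algebra is also PBW and Koszul.*

This contains Theorems A, B and C of [MPQT]. For $p=2$, Theorem B of that paper assumes that the orientation takes values in $1+4\mathbb Z_2$.

### Previous proofs

The proof in [MPQT, §5] computes both algebras for each building block and each operation. It uses:

* for Demushkin groups, the Demushkin–Serre–Labute classification and Gärtner's mildness theorem;
* for free products, Lichtman's theorem on restricted Lie algebras;
* for the cohomology of semidirect products, Wadsworth's presentation [Wa] and, when $p=2$, confluence checks for nine families of critical monomials;
* for their group algebras, an explicit computation of the Zassenhaus filtration.

I know of no other proof of the PBW property for this class. Recent work still cites [MPQT] for Koszulity and for the duality [PQ2, §1.5].

Parts of the theorem have other proofs. Koszulity follows from the universal Koszulity proved in [MPPT], which also starts from the presentation of the cohomology and does not yield PBW. Positselski [Po] constructed commutative PBW bases for local and global fields. Pál and Quick [PQ1, Corollary 5.12] gave a direct proof of Koszulity for Demushkin groups. The graded group algebras for Pythagorean fields are computed in [HMMT].

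One can also deduce (B) from (A), for every $p$, from the main theorem of Positselski and Vishik [PV, §3.2] and its proof. That proof uses the spectral sequence of a filtered cobar complex, a homological criterion for quadraticity, and the Koszulity of quadratic duals.

### What is new

The contribution is the proof, which uses none of the results just listed. It rests on two simplifications.

1. **For (A), the relations need not be known.** A quadratic word that is larger than all the quadratic basis words is automatically a combination of smaller words. With the right order on the generators, this settles both the Demushkin case and the semidirect product.
2. **For (B), no second induction over the class is needed.** The cohomology of $G$ with coefficients in the dual of $I^n$ is the $n$-th syzygy of $k$ over $H(G)$. Its degree-zero part gives $\dim I^n/I^{n+1}$.

Section 2 is the whole proof of the PBW assertion in (A). Section 3 includes a proof that PBW implies Koszul, so no theorem about Koszul algebras is assumed.

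Several ideas are borrowed. Putting a square-zero class first occurs in [PV, Appendix]. The lemma in Section 3 is the quadratic case of the leading-term method behind Anick's resolution [An]. The exchange of radicals and syzygies is classical for Koszul rings [GM]; here we use it with a hypothesis on the cohomology alone.

### Standard facts used

We use the basic formalism of continuous cohomology [NSW, Chapters I–II], including the multiplicative Hochschild–Serre spectral sequence. We also use two textbook facts.

* **(F1)** The only finite Demushkin group is $\mathbb Z/2$. Infinite Demushkin groups have cohomological dimension $2$ ([Se, I.4.5], [NSW, §§III.7, III.9]).
* **(F2)** Restriction gives an isomorphism $H^n(G_1*_pG_2)\cong H^n(G_1)\oplus H^n(G_2)$ for $n\ge1$ [NSW, Theorem 4.1.4].

## 2. The PBW property

We state Priddy's definition [Pr] in terms of a graph. Let $A$ be a graded algebra with $A_0=k$. Let $X\subset A_1$ be a finite totally ordered set with a relation $\to$, where loops are allowed. Words of equal length are compared lexicographically.

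A word $x_1\cdots x_n$ is a *path* if $x_i\to x_{i+1}$ for all $i$. It is an *antipath* if $x_i\not\to x_{i+1}$ for all $i$. Words of length $0$ or $1$ are both.

We say that $(X,\to)$ is a *PBW graph* for $A$ if:

* **(P1)** the paths form a basis of $A$;
* **(P2)** whenever $x\not\to y$, the product $xy$ is a linear combination of smaller words of length two.

The algebra is *PBW* if it has such a graph. Condition (P2) alone implies, by induction on the lexicographic order, that

$$\text{every word } w \text{ is a linear combination of paths}\le w\text{ of the same length.}\tag{1}$$

Thus the quadratic relations (P2) reduce every word to a combination of paths. By (P1), these relations present $A$ and the result of the reduction is unique. So $A$ is quadratic and every critical monomial is confluent, which is the formulation of PBW used in [MPQT].

**Observation.** *Given (P1), condition (P2) is automatic for any word $xy$ that is larger than all paths of length two.*

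**Proposition 1.** *For every $G\in\mathcal C$, the algebra $H(G)$ has a PBW graph.*

*Proof.* We use induction on the construction of $G$.

**Finite building blocks.** For $G=1$, take the empty graph. For $G=\mathbb Z/2$ we have $H(G)=k[x]$, so take one vertex with a loop.

**Infinite Demushkin groups.** Here $H^n=0$ for $n\geq3$ by (F1). Also $\dim H^1\ge2$, since $\mathbb Z_p$ is not Demushkin.

Choose $0\ne a\in H^1$ with $a^2=0$. For odd $p$, any nonzero $a$ will do. For $p=2$, squaring is a linear map from $H^1$ to the line $H^2$, so it has a nonzero kernel. By nondegeneracy there is $b\in H^1$ with $ab\ne0$, and $b$ is not a multiple of $a$.

Extend to an ordered basis $a<b<\cdots$ of $H^1$, and draw the single arrow $a\to b$. The paths are the empty word, the letters and $ab$, so (P1) holds. The only word smaller than $ab$ is $aa$, which is zero. The Observation gives (P2) for all the others.

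**Free products.** Restriction is multiplicative, so in (F2) products are computed componentwise. Take the disjoint union of the two graphs, with any order extending the two given orders. Then (P1) holds by (F2). The new words of length two are zero, so (P2) holds.

**Semidirect products.** Let $G=\mathbb Z_p\rtimes G_0$. The pro-$p$ group $G_0$ acts trivially on $\mathbb Z_p/p$. Hence $z(u,g)=u\bmod p$ defines a class $z\in H^1(G)$ that restricts to a generator $\bar z$ of $H^1(\mathbb Z_p)$.

The $E_2$-page of the Hochschild–Serre spectral sequence has two rows, $H(G_0)$ and $H(G_0)\bar z$. Since $\bar z$ extends to $G$, we have $d_2\bar z=0$, and so $d_2=0$ by multiplicativity. Therefore $H(G)$ is a free left $H(G_0)$-module on $1$ and $z$.

Add $z$ to the graph of $G_0$ as the largest vertex, with an arrow $x\to z$ from every old vertex $x$. The paths are now $w$ and $wz$, where $w$ is an old path, so (P1) holds. Every new non-path of length two begins with $z$, while no path of length two does. The Observation gives (P2). $\square$

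The last step never uses the value of $z^2$, which is the source of the difficulty at $p=2$ in [MPQT].

## 3. Syzygies and Koszulity

Fix an algebra $A$ with a PBW graph $X$. For a graded right $A$-module $N=\bigoplus_{i\ge0}N_i$, let
$$\mu:N_0\otimes A\longrightarrow N$$
be the multiplication map. Let $\Omega N$ be its kernel with degrees lowered by one, so that $(\Omega N)_i\subset N_0\otimes A_{i+1}$.

A *PBW graph* for $N$ is a finite totally ordered set $Y\subset N_0$, with some arrows from $Y$ to $X$, such that:

* **(M1)** the products $yx_1\cdots x_n$ along paths $y\to x_1\to\cdots\to x_n$, with $y\in Y$ and $n\ge0$, form a basis of $N$;
* **(M2)** whenever $y\not\to x$, the product $yx$ is a linear combination of products $y'x'$ with $(y',x')<(y,x)$ lexicographically.

In this case $Y$ is a basis of $N_0$ and $\mu$ is onto.

**Lemma 2.** *If $N$ has a PBW graph, so does $\Omega N$. It has one vertex $e_{yx}$ for each pair $(y,x)\in Y\times X$ with $y\not\to x$, ordered lexicographically, and $e_{yx}\to z$ exactly when $x\to z$.*

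*Proof.* The free module $N_0\otimes A$ has the basis $y\otimes w$, where $y\in Y$ and $w$ is a path in $X$. Order this basis lexicographically in each degree. For $y\not\to x$, condition (M2) gives an element
$$e_{yx}=y\otimes x+(\text{smaller terms})\in\ker\mu.$$
By (1), if $xw$ is a path, then
$$e_{yx}w=y\otimes xw+(\text{smaller terms}).\tag{2}$$

The basis elements of $N_0\otimes A$ are of two kinds. Those $y\otimes w$ for which $yw$ is a path map bijectively to a basis of $N$. The others are exactly the leading terms in (2). Replacing them by the elements $e_{yx}w$ is a unitriangular change of basis. So the elements (2) form a basis of $\ker\mu$, which is (M1) for $\Omega N$.

Now suppose $x\not\to z$. By (1), every term of $e_{yx}z$ is strictly smaller than the word $yxz$. The elements (2) have distinct leading terms, so the expansion of $e_{yx}z$ in them involves only elements $e_{y'x'}z'$ with $y'x'z'<yxz$. This is (M2). $\square$

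The trivial module $k$ has a PBW graph with one vertex and no arrows. Applying the lemma $n$ times gives a PBW graph for $\Omega^nk$ whose vertices are indexed by the antipaths of length $n$ in $X$. Let $c_n$ be the number of these antipaths.

**Corollary 3.** *Each $\Omega^nk$ is generated in degree zero, and $\dim(\Omega^nk)_0=c_n$.*

Splice the surjections $(\Omega^nk)_0\otimes A\to\Omega^nk$ and undo the degree shifts. The result is a free resolution of $k$ whose $n$-th term is generated in degree $n$. So every PBW algebra is Koszul, which is Priddy's theorem. Together with Proposition 1, this proves (A).

## 4. The graded group algebra

Part (B) follows from Proposition 1, Section 3 and the next result, which does not depend on how $G$ is constructed.

**Proposition 4.** *Let $G$ be a finitely generated pro-$p$ group such that $H=H(G)$ has a PBW graph $X$. Then $H^!\cong\operatorname{gr}k[[G]]$. This algebra has a PBW graph on the dual basis $X^*$, with the order reversed and with $x^*\to y^*$ exactly when $x\not\to y$.*

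*Proof.* Put
$$V=H^1,\qquad R=\ker(V\otimes V\to H^2),\qquad B_n=I^n/I^{n+1},\qquad B=\textstyle\bigoplus_n B_n.$$
As usual, $B_1=V^*$ via $\langle g-1,a\rangle=a(g)$. This finite-dimensional space generates $B$, and each $I^n$ is open.

**Step 1: $\dim B_n=c_n$.** Let $M_n$ be the discrete $G$-module of continuous linear forms on $I^n$, with $(gf)(u)=f(ug)$. A form is $G$-invariant exactly when it vanishes on $I^{n+1}$. Hence $M_n^G=B_n^*$, and restriction of forms gives an exact sequence
$$0\to M_n^G\to M_n\to M_{n+1}\to0.\tag{3}$$

The cup product makes $H^\bullet(G,M_n)$ a graded right $H$-module. We claim that
$$H^\bullet(G,M_n)\cong\Omega^nk.\tag{4}$$
The module $M_0$ is the coinduced module of continuous functions $G\to k$. Its cohomology is $k$ in degree zero and vanishes in positive degrees, so (4) holds for $n=0$.

Assume (4) for $n$. The long exact sequence of (3) reads
$$M_n^G\otimes H^i\xrightarrow{\mu}H^i(G,M_n)\to H^i(G,M_{n+1})\xrightarrow{\delta}M_n^G\otimes H^{i+1}\xrightarrow{\mu}H^{i+1}(G,M_n).$$
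By naturality of the cup product, $\mu$ is the multiplication map of Section 3. It is onto by Corollary 3, so $\delta$ is injective with image $\ker\mu$. Moreover $\delta$ is $H$-linear, because $\delta(m\cup a)=\delta(m)\cup a$. This proves (4) for $n+1$.

Taking degree zero in (4) gives $\dim B_n=c_n$.

**Step 2: $H^!$ surjects onto $B$.** It suffices to show that multiplication $V^*\otimes V^*\to B_2$ kills $R^\perp$. Equivalently, its transpose must send each $\varphi\in B_2^*$ into $R$.

Let $\sum a_i\otimes b_i\in V\otimes V$ be the image of $\varphi$. Extend $\varphi$ to a linear form $f$ on the finite algebra $k[[G]]/I^3$, with $f(1)=0$. For $g,h\in G$,
$$\sum a_i(g)b_i(h)=f\big((g-1)(h-1)\big)=f(gh)-f(g)-f(h).$$
The right side is a coboundary, so $\sum a_ib_i=0$ in $H^2$, as required.

**Step 3: the antipaths span $H^!$.** Fix an arrow $x\to y$. Consider the linear form on $V\otimes V$ that sends $u\otimes v$ to the coefficient of the path $xy$ in the product $uv$. It lies in $R^\perp$. It takes the value $1$ on $x\otimes y$ and, by (1), the value $0$ on every smaller word.

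Thus in $H^!$ the product $x^*y^*$ is a combination of words that are smaller in the reversed order. This is (P2) for the stated graph on $X^*$, whose paths correspond to the antipaths of $X$. Since (1) uses only (P2), these $c_n$ words span $H^!_n$.

**Conclusion.** The three steps give
$$c_n=\dim B_n\le\dim H^!_n\le c_n.$$
So the surjection $H^!\to B$ is an isomorphism. The spanning words of Step 3 are therefore a basis, which is (P1). $\square$

This completes the proof of the Theorem.

## 5. Two remarks

**Explicit bases.** Choose elements $g_x\in G$ dual to the basis $X$ of $H^1(G)$. The proof shows that the products
$$(g_{x_1}-1)\cdots(g_{x_n}-1),\qquad x_1\cdots x_n\text{ an antipath},$$
form a basis of $I^n/I^{n+1}$. One graph therefore describes both algebras: its paths give a basis of the cohomology, and its antipaths give a basis of the graded group algebra.

**A dyadic example.** In Wadsworth's presentation for $p=2$ one has $z^2=tz$, where $t$ is the class of $-1$ in the Galois case. The confluence argument of [MPQT, Proposition 5.12] is stated under the assumption that $t$ is the smallest PBW generator of $H(G_0)$.

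This cannot always be arranged. For the maximal pro-$2$ Galois group $G_0$ of $\mathbb Q_2$, we have $t^2\ne0$ and $t^3=0$. If $t$ were smallest, (P2) would force $t\to t$, and then $t^3$ would be a basis element.

Proposition 1 has no such assumption. For $\mathbb Z_2\rtimes G_0$ it gives the vertices $a<b<c<z$ and the four arrows $a\to b$, $a\to z$, $b\to z$, $c\to z$.
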